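\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\h}{{\bf h}}
\newcommand{\e}{{\bf e}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}

\title{Sperner property for separable intervals in the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the weak order intervals below and above a separable permutation are strongly Sperner. This answers a question of Gaetz and Gao for the symmetric groups. We attach to each separable permutation a tower of Grassmann bundles, and show that the Fomin--Stanley elements of the nilCoxeter algebra act on the interval as the Chern classes of a tautological bundle act on the homology of the tower. Together with a semismallness estimate, this gives the hard Lefschetz property for the unweighted up operator of the interval.
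\end{abstract}
\maketitle

\section{Introduction}

A finite ranked poset is \emph{strongly Sperner} if, for every $k$, no union of $k$ antichains has more elements than the $k$ largest ranks together. Stanley \cite{Sta80} derived this property for the strong Bruhat order from the hard Lefschetz theorem for flag varieties. The weak order has the same ranks but far fewer cover relations, and Bj\"orner \cite{Bjo84} asked whether it is Sperner as well. For the symmetric group, Stanley \cite{Sta17} proposed a weighted raising operator. Gaetz and Gao \cite{GG20a} solved the problem by completing this operator to an $\mathfrak{sl}_2$-triple, and Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW20} interpreted it by derivatives of Schubert polynomials.

Intervals of the weak order need not be rank-symmetric or rank-unimodal. Wei \cite{Wei12} showed that $[\id,w]$ and $[w,w_0]$ have both properties when $w$ is \emph{separable}, that is, when $w$ avoids the patterns $2413$ and $3142$. Gaetz and Gao extended this to all Weyl groups and asked whether these intervals are strongly Sperner \cite[Question 3.10]{GG20b}. Gaetz and Tung \cite{GT21} gave a positive answer for $[\id,w]$ when $w$ avoids $132$, by extending the $\mathfrak{sl}_2$-action of \cite{GG20a}. Their class contains the parabolic quotients of $S_n$, but it is an exponentially small fraction of the separable permutations.

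In this paper, we answer the question for all separable permutations. Weyl groups of other types are not treated here. Our method resembles Lee's proof of the affine Pieri rule \cite{Lee17}, which builds on work of Berg, Saliola and Serrano \cite{BSS14}. Lee showed that certain combinatorial operators on a nilCoxeter algebra are cap products. The algebra is spanned by products of a Fomin--Stanley element with an element of a parabolic subalgebra, and both families of operators obey rules that determine them on such products. We prove a similar identification for the weak order in place of the strong order, with the Whitney sum formula in the role of Lee's Leibniz rule. The variety is not given in advance in our setting, so we have to construct it. The two families of operators are as follows.

\subsection{Weak Pieri operators}
Let $M_w$ be the rational vector space with basis the left weak order interval $[\id,w]$, graded by length. It is a module over the nilCoxeter algebra $\A_n$. The \emph{weak Pieri operator} $U_i$ on $M_w$ is the action of the Fomin--Stanley element
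\[\h_i=\sum_{n>j_1>\cdots>j_i\geq 1}A_{j_1}\cdots A_{j_i}.\]
In particular, $U_1$ sends $x$ to the sum of the elements of $[\id,w]$ that cover $x$. Unlike the operator of \cite{Sta17,GG20a,GT21}, it carries no weights.

\subsection{Cap operators}
For separable $w$, we construct a smooth projective variety $Z_w$ of dimension $\ell(w)$ and a subbundle $\V_w$ of a trivial bundle on $Z_w$. The construction is modeled on Zelevinsky's small resolutions of Grassmannian Schubert varieties \cite{Zel83}. We grade $H_*(Z_w)=H_*(Z_w;\Q)$ by complex codimension. The \emph{cap operator} $D_i$ is
\[D_i(\gamma)=c_i(\V_w^*)\cap\gamma \qquad\text{for }\gamma\in H_*(Z_w).\]

\begin{thm}\label{same}
For every separable permutation $w$, there is an isomorphism of graded vector spaces $M_w\cong H_*(Z_w)$ that carries $U_i$ to $D_i$ for all $i$.
\end{thm}

The class $c_1(\V_w^*)$ need not be ample, so the classical hard Lefschetz theorem does not apply to it. We show that the map from $Z_w$ to a Grassmannian defined by $\V_w$ is semismall. A theorem of de Cataldo and Migliorini \cite{dCM02} then yields our main result.

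\begin{thm}\label{main}
Let $w\in S_n$ be separable and let $r=\ell(w)$. For $0\leq k\leq r/2$, the map
\[U_1^{r-2k}:(M_w)_k\longrightarrow (M_w)_{r-k}\]
is bijective. The intervals $[\id,w]$ and $[w,w_0]$ are strongly Sperner, in both the left and the right weak order.
\end{thm}

Section 2 collects background on the weak order, separable permutations, symmetric functions and the hard Lefschetz theorem. Section 3 describes $M_w$ as a module over the nilCoxeter algebra. In Section 4, we construct $Z_w$ and prove the semismallness estimate. In Section 5, we list three properties that determine the operators, verify them for $U_i$ and for $D_i$, and deduce both theorems. Section 6 has applications to reduced words, linear extensions and Stanley symmetric functions.

\section{Preliminaries}

\subsection{Weak order}
Let $s_1,\ldots,s_{n-1}$ be the simple transpositions of $S_n$, and let $w_0$ be the longest element. For $x\in S_n$, put
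\[\Inv(x)=\{(i,j)\mid i<j,\ x(i)>x(j)\},\qquad \ell(x)=|\Inv(x)|.\]
The \emph{left weak order} has a cover $x<s_ix$ whenever $\ell(s_ix)=\ell(x)+1$. The symbol $\leq$ and all intervals refer to this order unless we say otherwise. We use two standard facts \cite[Section 3.1]{BB05}. First, $x\leq y$ if and only if $\Inv(x)\subseteq\Inv(y)$. Second, if $x\leq y$, then $[x,y]\cong[\id,yx^{-1}]$. The right weak order is the image of the left one under $x\mapsto x^{-1}$.

\subsection{Separable permutations}\label{sep}
Let $n=a+b$ with $a,b\geq1$. The \emph{direct sum} and the \emph{skew sum} of $u\in S_a$ and $v\in S_b$ are, in one-line notation,
\begin{align*}
u\oplus v&=\big(u(1),\ldots,u(a),\,v(1)+a,\ldots,v(b)+a\big),\\
u\ominus v&=\big(u(1)+b,\ldots,u(a)+b,\,v(1),\ldots,v(b)\big).
\end{align*}
The set $\Inv(u\ominus v)$ is the disjoint union of $\Inv(u\oplus v)$ and $\{(i,j)\mid i\leq a<j\}$. Thus
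\[\ell(u\oplus v)=\ell(u)+\ell(v),\qquad \ell(u\ominus v)=\ell(u)+\ell(v)+ab.\]
A permutation is separable if and only if it can be built from copies of the element of $S_1$ by these two operations \cite{BBL98}. If $w$ is separable, then so are $w^{-1}$ and $w_0w$, since inversion and complementation each exchange $2413$ and $3142$.

Let $S^{a,b}$ be the set of $z\in S_n$ that are increasing on $\{1,\ldots,a\}$ and on $\{a+1,\ldots,n\}$. Every $x\in S_n$ factors uniquely as
\begin{equation}\label{factor}
x=z\,(x'\oplus x''),\qquad z\in S^{a,b},\ x'\in S_a,\ x''\in S_b,
\end{equation}
and $\ell(x)=\ell(z)+\ell(x')+\ell(x'')$. Comparing inversion sets gives
\begin{align}
x\leq u\ominus v&\iff x'\leq u\text{ and }x''\leq v,\label{skewint}\\
x\leq u\oplus v&\iff x'\leq u,\ x''\leq v\text{ and }z=\id.\label{dirint}
\end{align}

\subsection{Symmetric functions}
Let $\Lambda=\Q[h_1,h_2,\ldots]$ be the ring of symmetric functions, with Schur basis $\{s_\lambda\}$. The series $H(t)=\sum h_it^i$ and $E(t)=\sum e_it^i$ satisfy $H(t)E(-t)=1$. Let $\mathcal P_{a,b}$ be the set of partitions with at most $a$ parts, each at most $b$. By the two Jacobi--Trudi formulas, the ideal
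\[I_{a,b}=(h_i,\,e_j\mid i>b,\ j>a)\]
contains $s_\lambda$ for all $\lambda\notin\mathcal P_{a,b}$. Hence
\begin{equation}\label{box}
\dim\Lambda/I_{a,b}\leq\binom{a+b}{a}.
\end{equation}

\subsection{Sperner property and semismall maps}
Let $P=P_0\sqcup\cdots\sqcup P_r$ be a finite ranked poset. A linear operator on $\Q P$ is \emph{order raising} if it sends each $x\in P$ to a linear combination of elements covering $x$.

\begin{thm}[\cite{Sta80}]\label{stanley}
Suppose that $U$ is order raising and that $U^{r-2k}:\Q P_k\to\Q P_{r-k}$ is bijective for $0\leq k\leq r/2$. Then $P$ is strongly Sperner.
\end{thm}

A surjective morphism $\pi:Z\to Y$ of irreducible complex projective varieties is \emph{semismall} if each nonempty set $Y^k=\{y\mid\dim\pi^{-1}(y)=k\}$ satisfies $\dim Y^k+2k\leq\dim Z$. The part of $Z\times_YZ$ over $Y^k$ has dimension $\dim Y^k+2k$. So $\pi$ is semismall as soon as $\dim Z\times_YZ\leq\dim Z$.

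\begin{thm}[{\cite[Theorem 2.3.1]{dCM02}}]\label{lef}
Let $\pi:Z\to Y$ be semismall, with $Z$ smooth of dimension $r$, and let $L$ be an ample line bundle on $Y$. For $0\leq j\leq r$, cup product with $c_1(\pi^*L)^j$ is an isomorphism $H^{r-j}(Z;\Q)\to H^{r+j}(Z;\Q)$.
\end{thm}

\section{NilCoxeter algebra}

\subsection{Definition}
The \emph{nilCoxeter algebra} $\A_n$ is the graded $\Q$-algebra with basis $\{A_x\mid x\in S_n\}$ in which $A_xA_y=A_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and $A_xA_y=0$ otherwise. We write $A_i=A_{s_i}$. The elements $A_x$ with $x\not\leq w$ span a left ideal. We identify the quotient by this ideal with $M_w$.

For $n=a+b$, let $\A_{a,b}$ be the subalgebra generated by the $A_i$ with $i\neq a$. We identify it with $\A_a\otimes\A_b$ by $A_{x'\oplus x''}\mapsto A_{x'}\otimes A_{x''}$. By (\ref{factor}), $\A_n$ is a free right $\A_{a,b}$-module with basis $\{A_z\mid z\in S^{a,b}\}$.

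\begin{lem}\label{modules}
Let $u\in S_a$ and $v\in S_b$. As graded $\A_n$-modules,
\begin{enumerate}
\item $M_{u\oplus v}\cong M_u\otimes M_v$, where $A_a$ acts by zero;
\item $M_{u\ominus v}\cong\A_n\otimes_{\A_{a,b}}(M_u\otimes M_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (\ref{dirint}). By freeness, the induced module in (2) is the quotient of $\A_n$ by the span of the $A_{z(x'\oplus x'')}$ with $x'\not\leq u$ or $x''\not\leq v$. This quotient is $M_{u\ominus v}$ by (\ref{skewint}).
\end{proof}

\subsection{Fomin--Stanley elements}
Put
\[\h(t)=(1+tA_{n-1})\cdots(1+tA_1),\qquad \e(t)=(1+tA_1)\cdots(1+tA_{n-1}).\]
Then $\h(t)=\sum\h_it^i$, and $\h(t)\e(-t)=1$ because $A_i^2=0$. Fomin and Stanley \cite{FS94} proved that the $\h_i$ commute. Hence there is a ring homomorphism $\Lambda\to\A_n$ with $H(t)\mapsto\h(t)$ and $E(t)\mapsto\e(t)$. It makes every $\A_n$-module a $\Lambda$-module, and $h_i$ acts on $M_w$ as $U_i$.

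Let $\h'(t),\e'(t)$ and $\h''(t),\e''(t)$ be the corresponding products in the two factors $\A_a$ and $\A_b$ of $\A_{a,b}$. From the definitions,
\begin{equation}\label{split}
\h(t)=\h''(t)(1+tA_a)\h'(t),\qquad \e(t)=\e'(t)(1+tA_a)\e''(t).
\end{equation}

The next lemma is the counterpart of the basis of the affine nilCoxeter algebra used in \cite{BSS14,Lee17}.

\begin{lem}\label{span}
The $\Lambda$-module $\A_n$ is generated by $\A_{a,b}$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the positive degree part of $\A_{a,b}$, and let $N=\A_n/\A_n\mathfrak m$. Then $N$ has the basis $\{A_z\mid z\in S^{a,b}\}$, which we index by the $a$-element sets $X=\{z(1),\ldots,z(a)\}$. If $i\in X$ and $i+1\notin X$, then $A_i$ replaces $i$ by $i+1$. In all other cases $A_i$ kills $X$, because either $\ell(s_iz)<\ell(z)$ or $s_iz=zs_j$ for some $j\neq a$.

The factors of $\h(t)$ act in the order $A_1,A_2,\ldots$. So $\h(t)$ sends $\{p_1<\cdots<p_a\}$ to
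\[\sum_{p_k\leq q_k<p_{k+1}}t^{\sum_k(q_k-p_k)}\,\{q_1,\ldots,q_a\},\qquad\text{where }p_{a+1}=n+1.\]
Identify $\{p_1<\cdots<p_a\}$ with the partition $(p_a-a,\ldots,p_1-1)\in\mathcal P_{a,b}$. The formula says that $h_i$ adds a horizontal strip of size $i$ in all possible ways within $\mathcal P_{a,b}$. By the classical Pieri rule, the linear map $\Lambda\to N$ that sends $s_\lambda$ to $\lambda$ for $\lambda\in\mathcal P_{a,b}$, and to $0$ otherwise, is $\Lambda$-linear. Therefore
\begin{equation}\label{schur}
s_\lambda\cdot A_\id=\lambda\quad\text{in }N,\qquad\text{for all }\lambda\in\mathcal P_{a,b}.
\end{equation}
Thus the right $\A_{a,b}$-submodule $B=\Lambda\cdot\A_{a,b}$ satisfies $\A_n=B+\A_n\mathfrak m$. Iterating, we get $\A_n=B+\A_n\mathfrak m^j$ for all $j$. Since $\mathfrak m$ is nilpotent, $\A_n=B$.
\end{proof}

\section{Towers of Grassmann bundles}

Fix an expression of the separable permutation $w\in S_n$ by direct and skew sums. All inductions below follow this expression. We define a complex vector space $F_w$ of dimension $2n-2$, a variety $Z_w$, and a subbundle $\V_w$ of rank $n-1$ of the trivial bundle $F_w$ on $Z_w$. Pullbacks of bundles are omitted from the notation.

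\begin{definition}\label{tower}
For $n=1$, let $F_w=0$ and let $Z_w$ be a point. Otherwise $w$ is the direct or skew sum of some $u\in S_a$ and $v\in S_b$, and we put $F_w=F_u\oplus\C^2\oplus F_v$.
\begin{enumerate}
\item If $w=u\oplus v$, let $Z_w=Z_u\times Z_v$ and $\V_w=\V_u\oplus\C\oplus\V_v$, where $\C\subset\C^2$ is a fixed line.
\item If $w=u\ominus v$, let $p:Z_w\to Z_u\times Z_v$ be the bundle whose fiber over $(y_1,y_2)$ consists of the subspaces $V$ of dimension $n-1$ with
\[(\V_u)_{y_1}\subset V\subset F_u\oplus\C^2\oplus(\V_v)_{y_2}.\]
Let $\V_w$ be the bundle with fiber $V$.
\end{enumerate}
\end{definition}

In case (2), $Z_w$ is the Grassmann bundle of $b$-planes in the rank $n$ bundle $(F_u\oplus\C^2\oplus\V_v)/\V_u$, so $p$ has relative dimension $ab$. By induction, $Z_w$ is smooth, irreducible and projective of dimension $\ell(w)$, and it has no odd homology. The bundle $\V_w$ defines a morphism
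\[\pi_w:Z_w\to\Gr(n-1,F_w),\]
and $c_1(\V_w^*)$ is the pullback of the ample Pl\"ucker class.

To prove by induction that $\pi_w$ is semismall, we have to control all pairs of points, and not only the pairs with the same image. For subspaces $V,V'$ of equal dimension, put $\dist(V,V')=\dim V/(V\cap V')$. Define the locally closed set
\[\Delta_w(d)=\{(y,y')\in Z_w\times Z_w\mid\dist(\pi_w(y),\pi_w(y'))=d\}.\]
The empty set has dimension $-\infty$ by convention.

\begin{lem}\label{fiber}
Let $w=u\ominus v$ with $u\in S_a$ and $v\in S_b$. The fiber of $\Delta_w(d)$ over any point of $\Delta_u(d_1)\times\Delta_v(d_2)$ has dimension at most
\[ab+a(d-d_1)+b(d-d_2)+\tfrac12\big(d_1^2+d_2^2-d^2\big).\]
\end{lem}

\begin{proof}
The chosen point gives two fibers $P,P'$ of $\V_u$ and two fibers $R,R'$ of $F_u\oplus\C^2\oplus\V_v$. They satisfy
\[\dist(P,P')=d_1,\qquad\dist(R,R')=d_2,\qquad P+P'\subset F_u\subset R\cap R',\]
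and we have $\dim P=a-1$ and $\dim R=n-1+a$. We must bound the dimension of the set of pairs $(V,V')$ of $(n-1)$-dimensional subspaces with $P\subset V\subset R$, $P'\subset V'\subset R'$ and $\dist(V,V')=d$.

Put $P_0=P\cap P'$ and $K=V\cap V'$. Then $P_0\subset K\subset R\cap R'$, and
\[\dim K/P_0=b+d_1-d,\qquad\dim(R\cap R')/K=a+d-d_2.\]
Stratify the pairs by $i=\dim(K\cap P)/P_0$ and $i'=\dim(K\cap P')/P_0$. A pair in a nonempty stratum is obtained by the following successive choices, each made within a Grassmannian or a product of two Grassmannians.
\begin{enumerate}
\item Choose $K\cap P$ and $K\cap P'$. This has dimension at most
\[i(d_1-i)+i'(d_1-i').\]
\item Choose $K$ between $(K\cap P)+(K\cap P')$ and $R\cap R'$. The two summands meet in $P_0$, so their sum has dimension $i+i'$ modulo $P_0$. This choice has dimension at most
\[(b+d_1-d-i-i')(a+d-d_2).\]
\item Choose $V$ between $K+P$ and $R$, and $V'$ between $K+P'$ and $R'$. We have $\dim V/(K+P)=d-d_1+i$ and $\dim R/V=a$, and likewise for $V'$. This choice has dimension at most
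\[a(d-d_1+i)+a(d-d_1+i').\]
\end{enumerate}
With $s=d_1+d_2-d$, the sum of the three bounds is
\[ab+a(d-d_1)+b(d-d_2)-(d-d_1)(d-d_2)+i(s-i)+i'(s-i').\]
Each of the last two terms is at most $s^2/4$. The lemma now follows from the identity
\[\tfrac12s^2-(d-d_1)(d-d_2)=\tfrac12\big(d_1^2+d_2^2-d^2\big).\qedhere\]
\end{proof}

\begin{thm}\label{small}
For separable $w\in S_n$ and $d\geq0$, we have
\[\dim\Delta_w(d)\leq\ell(w)+nd-\tfrac12d^2.\]
In particular, $\pi_w$ is semismall onto its image.
\end{thm}

\begin{proof}
For $n=1$, the set $\Delta_w(0)$ is a point and the others are empty. Let $w$ be the direct or skew sum of $u\in S_a$ and $v\in S_b$. By induction,
\begin{equation}\label{base}
\dim\big(\Delta_u(d_1)\times\Delta_v(d_2)\big)\leq\ell(u)+\ell(v)+ad_1+bd_2-\tfrac12\big(d_1^2+d_2^2\big).
\end{equation}

If $w=u\oplus v$, then $\Delta_w(d)$ is the union of the sets $\Delta_u(d_1)\times\Delta_v(d_2)$ with $d_1+d_2=d$, $0\leq d_1<a$ and $0\leq d_2<b$. The claimed bound exceeds the right side of (\ref{base}) by $bd_1+(a-d_1)d_2$, which is nonnegative.

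If $w=u\ominus v$, we add the bound of Lemma \ref{fiber} to (\ref{base}). For every $d_1$ and $d_2$, the result is
\[\ell(u)+\ell(v)+ab+(a+b)d-\tfrac12d^2=\ell(w)+nd-\tfrac12d^2.\]

Finally, $\Delta_w(0)$ is the fiber product of $Z_w$ with itself over $\pi_w(Z_w)$. Its dimension is at most $\ell(w)=\dim Z_w$, so $\pi_w$ is semismall onto its image.
\end{proof}

\section{Cap operators and the Sperner property}

Let $h_i\in\Lambda$ act on $H_*(Z_w)$ by $D_i$. Write $c_t$ for the Chern polynomial. Then $H(t)$ acts by cap product with $c_t(\V_w^*)$, and $E(t)=H(-t)^{-1}$ acts by cap product with $c_t(F_w/\V_w)$. Theorem \ref{same} says that $M_w\cong H_*(Z_w)$ as graded $\Lambda$-modules. The main case is the skew sum, for which we characterize both sides by the same three properties.

Fix $a,b\geq1$ and $n=a+b$, and put $\Omega=\Lambda\otimes\Lambda$. Let $H'(t),E'(t)$ be the generating series of the first factor of $\Omega$, and $H''(t),E''(t)$ those of the second.

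\begin{definition}
Let $M$ be a finite-dimensional graded $\Omega$-module. A \emph{Grassmann extension} of $M$ is a graded $\Lambda$-module $G$, together with a degree-preserving linear map $\iota:M\to G$, such that
\begin{enumerate}
\item[(G1)] $\dim G=\binom na\dim M$;
\item[(G2)] $\iota(M)$ generates $G$ over $\Lambda$;
\item[(G3)] for all $m\in M$, the series
\[H(t)\,\iota\big(E'(-t)m\big)\qquad\text{and}\qquad E(t)\,\iota\big(H''(-t)m\big)\]
are polynomials in $t$ of degree at most $b$ and at most $a$, respectively.
\end{enumerate}
\end{definition}

\begin{thm}\label{unique}
If $(G_1,\iota_1)$ and $(G_2,\iota_2)$ are Grassmann extensions of $M$, there is an isomorphism $\psi:G_1\to G_2$ of graded $\Lambda$-modules with $\psi\iota_1=\iota_2$.
\end{thm}

\begin{proof}
Let $I$ be the homogeneous ideal of the commutative ring $\Lambda\otimes\Omega$ generated by the coefficients of $t^i$ in $H(t)\otimes E'(-t)$ for $i>b$, and the coefficients of $t^j$ in $E(t)\otimes H''(-t)$ for $j>a$. Put $T=(\Lambda\otimes\Omega)/I$ and
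\[\Phi=T\otimes_\Omega M=(\Lambda\otimes M)/I(\Lambda\otimes M).\]
The quotient of $T$ by the positive degree elements of $\Omega$ is $\Lambda/I_{a,b}$. By (\ref{box}) and the graded Nakayama lemma, $T$ is generated as an $\Omega$-module by at most $\binom na$ elements. Hence $\dim\Phi\leq\binom na\dim M$.

Let $(G,\iota)$ be a Grassmann extension, and consider the $\Lambda$-linear map
\[\Lambda\otimes M\to G,\qquad f\otimes m\mapsto f\,\iota(m).\]
As a $\Lambda$-module, $I(\Lambda\otimes M)$ is generated by the elements $g\cdot(1\otimes m)$, where $g$ is one of the generators of $I$ and $m\in M$. These map to zero by (G3), so we obtain a map $\Phi\to G$. It is surjective by (G2), and hence bijective by (G1). Thus every Grassmann extension is isomorphic to $\Phi$ with the map $m\mapsto1\otimes m$.
\end{proof}

We first check the three properties for the weak Pieri operators.

\begin{thm}\label{comb}
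For $u\in S_a$ and $v\in S_b$, the $\Lambda$-module $M_{u\ominus v}$ is a Grassmann extension of $M_u\otimes M_v$.
\end{thm}

\begin{proof}
Use Lemma \ref{modules}(2) and put $\iota(m)=1\otimes m$. Property (G1) holds because $|S^{a,b}|=\binom na$, and (G2) follows from Lemma \ref{span}. The coefficients of $\e'(-t)$ and $\h''(-t)$ lie in $\A_{a,b}$, so they can be moved across the tensor sign. By (\ref{split}),
\begin{align*}
H(t)\,\iota\big(E'(-t)m\big)&=\h(t)\e'(-t)\otimes m=\h''(t)(1+tA_a)\otimes m,\\
E(t)\,\iota\big(H''(-t)m\big)&=\e(t)\h''(-t)\otimes m=\e'(t)(1+tA_a)\otimes m.
\end{align*}
The product $\h''(t)$ has $b-1$ linear factors and $\e'(t)$ has $a-1$. This proves (G3).
\end{proof}

The same statement holds for the cap operators.

\begin{thm}\label{geom}
Let $w=u\ominus v$, where $u\in S_a$ and $v\in S_b$ are separable. Then $H_*(Z_w)$ is a Grassmann extension of $H_*(Z_u)\otimes H_*(Z_v)$.
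\end{thm}

\begin{proof}
We use Poincar\'e duality to replace homology by cohomology and cap products by cup products. Let $\iota$ be the K\"unneth isomorphism followed by $p^*$.

On a fiber $\Gr(b,n)$ of $p$, the bundle $\V_u$ is trivial and $\V_w/\V_u$ is the tautological subbundle. So the classes $c_i(\V_w^*)$ restrict to ring generators of the cohomology of the fiber. The Leray--Hirsch theorem gives (G1) and (G2).

The series $E'(-t)$ acts on the base by $c_t(\V_u^*)^{-1}$, and $H''(-t)$ acts by $c_t(F_v/\V_v)^{-1}$. Put
\[\mathcal S=\V_w/\V_u,\qquad\mathcal Q=(F_u\oplus\C^2\oplus\V_v)/\V_w.\]
Then $\mathcal Q$ is the kernel of the surjection $F_w/\V_w\to F_v/\V_v$. By the Whitney sum formula,
\begin{align*}
H(t)\,\iota\big(E'(-t)m\big)&=\frac{c_t(\V_w^*)}{c_t(\V_u^*)}\,\iota(m)=c_t(\mathcal S^*)\,\iota(m),\\
E(t)\,\iota\big(H''(-t)m\big)&=\frac{c_t(F_w/\V_w)}{c_t(F_v/\V_v)}\,\iota(m)=c_t(\mathcal Q)\,\iota(m).
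\end{align*}
Since $\mathcal S$ has rank $b$ and $\mathcal Q$ has rank $a$, this proves (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
For $n=1$, both sides are $\Q$ in degree zero. Let $w$ be the direct or skew sum of $u$ and $v$. By induction, we may identify the graded $\Omega$-modules $M_u\otimes M_v$ and $H_*(Z_u)\otimes H_*(Z_v)$.

Suppose that $w=u\oplus v$. By Lemma \ref{modules}(1) and (\ref{split}), $H(t)$ acts on $M_w=M_u\otimes M_v$ as $H'(t)H''(t)$. It acts in the same way on $H_*(Z_w)=H_*(Z_u)\otimes H_*(Z_v)$, because $c_t(\V_w^*)=c_t(\V_u^*)c_t(\V_v^*)$.

If $w=u\ominus v$, the isomorphism is given by Theorems \ref{unique}, \ref{comb} and \ref{geom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{small} and \ref{lef}, cup product with $c_1(\V_w^*)^{r-2k}$ is an isomorphism $H^{2k}(Z_w)\to H^{2r-2k}(Z_w)$. By Poincar\'e duality and Theorem \ref{same}, $U_1^{r-2k}:(M_w)_k\to(M_w)_{r-k}$ is bijective. Since $U_1$ is order raising, $[\id,w]$ is strongly Sperner by Theorem \ref{stanley}.

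The interval $[w,w_0]$ is isomorphic to $[\id,w_0w^{-1}]$, and $w_0w^{-1}$ is separable. So $[w,w_0]$ is strongly Sperner as well. Applying both statements to $w^{-1}$ gives the result for the right weak order.
\end{proof}

\begin{ex}
Let $w=32541=(21\oplus21)\ominus1$. It is not a direct sum, and it contains both $132$ and $213$. The ranks of $[\id,w]$ have sizes $1,3,4,4,4,3,1$, and $Z_w$ is a $\mathbb P^4$-bundle over $\mathbb P^1\times\mathbb P^1$. Let $x,y$ be the point classes of the two factors, and let $\xi=c_1(\V_w^*)$. Then $c_1(\mathcal S^*)=\xi-x-y$, and $H^*(Z_w)$ is generated by $x,y,\xi$ with the relations $x^2=y^2=0$ and
\[(\xi-x-y)^3(\xi-x)(\xi-y)=\xi^5-4(x+y)\xi^4+13xy\,\xi^3=0.\]
Multiplication by $\xi^4$ sends the basis $\xi,x,y$ to a basis, because the coefficient $13$ is not zero. We also get $\xi^6=19\,xy\,\xi^4$, and $w$ has $19$ reduced words.
\end{ex}

\section{Applications}

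For $x\leq y$, let $R(x,y)$ be the number of reduced words of $yx^{-1}$. Put $R(x,y)=0$ if $x\not\leq y$. Stanley's determinant \cite{Sta17}, evaluated in \cite{HPSW20}, counts reduced words with weights. Theorem \ref{main} gives a nonvanishing statement without weights.

\begin{cor}
Let $w$ be separable of length $r$, and let $0\leq k\leq r/2$. The matrix $\big(R(x,y)\big)$, indexed by the elements $x,y\leq w$ with $\ell(x)=k$ and $\ell(y)=r-k$, is square and invertible.
\end{cor}

\begin{proof}
The number $R(x,y)$ counts saturated chains from $x$ to $y$, so this is the matrix of $U_1^{r-2k}$.
\end{proof}

Next we bound the concentration of weighted inversion numbers, in the manner of Erd\H os's solution of the Littlewood--Offord problem \cite{Erd45}. Order $\{1,\ldots,n\}$ by declaring $i\prec j$ when $i<j$ and $w(i)<w(j)$. The linear extensions of this poset, viewed as order-preserving bijections to $\{1<\cdots<n\}$, are the elements of $[\id,w]$. Direct and skew sums correspond to ordinal sums and disjoint unions. So every series-parallel poset arises from a separable $w$.

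\begin{cor}
Let $w$ be separable and let $c_{ij}$ be positive real numbers. For any set $C$ of $k$ real numbers, the number of linear extensions $x\in[\id,w]$ with
\[\sum_{(i,j)\in\Inv(x)}c_{ij}\in C\]
is at most the sum of the $k$ largest coefficients of $\sum_{x\leq w}q^{\ell(x)}$.
\end{cor}

\begin{proof}
The displayed sum increases strictly along the weak order, so each of its level sets is an antichain. Now apply Theorem \ref{main}.
\end{proof}

The bound is attained when all $c_{ij}=1$ and $C$ is suitably chosen. The polynomial in it is the product of the Gaussian coefficients $\binom{a+b}{a}_q$ over the skew sums in the expression of $w$; see \cite{Wei12}, or (\ref{skewint}) and (\ref{dirint}).

Finally, the higher cap operators give a geometric meaning to the Stanley symmetric function of a separable permutation. Its coefficient of $x_1^{i_1}\cdots x_m^{i_m}$ is the coefficient of $A_w$ in $\h_{i_1}\cdots\h_{i_m}$ \cite{FS94}.

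\begin{cor}
Let $w$ be separable and let $i_1+\cdots+i_m=\ell(w)$. The coefficient of $x_1^{i_1}\cdots x_m^{i_m}$ in the Stanley symmetric function of $w$ is the Chern number
\[\int_{Z_w}c_{i_1}(\V_w^*)\cdots c_{i_m}(\V_w^*).\]
\end{cor}

\begin{proof}
It suffices to show that the isomorphism built in the proof of Theorem \ref{same} sends $A_\id$ to $[Z_w]$ and $A_w$ to the class of a point. The first claim is immediate by induction, and so is the second for direct sums.

Let $w=u\ominus v$, and let $\lambda=(b^a)$ be the largest element of $\mathcal P_{a,b}$. The ideal $\mathfrak m$ kills $A_u\otimes A_v$ in $M_u\otimes M_v$, so (\ref{schur}) gives $s_\lambda\,\iota(A_u\otimes A_v)=A_w$. On the geometric side, $\iota$ sends the class of a point to the class of a fiber $\Gr(b,n)$. On this fiber, $s_\lambda$ restricts to $c_b(\mathcal S^*)^a$, which is the class of a point.
\end{proof}

\begin{thebibliography}{HPSW20}

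\bibitem[BSS14]{BSS14} C. Berg, F. Saliola and L. Serrano, \emph{Pieri operators on the affine nilCoxeter algebra}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem[Bj\"o84]{Bjo84} A. Bj\"orner, \emph{Orderings of Coxeter groups}, in Combinatorics and algebra, Contemp. Math. \textbf{34}, Amer. Math. Soc., 1984, 175--195.

\bibitem[BB05]{BB05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem[BBL98]{BBL98} P. Bose, J. F. Buss and A. Lubiw, \emph{Pattern matching for permutations}, Inform. Process. Lett. \textbf{65} (1998).

\bibitem[dCM02]{dCM02} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002); arXiv:math/0006187.

\bibitem[Erd45]{Erd45} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945).

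\bibitem[FS94]{FS94} S. Fomin and R. P. Stanley, \emph{Schubert polynomials and the nilCoxeter algebra}, Adv. Math. \textbf{103} (1994).

\bibitem[GG20a]{GG20a} C. Gaetz and Y. Gao, \emph{A combinatorial $\mathfrak{sl}_2$-action and the Sperner property for the weak order}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1--7.

\bibitem[GG20b]{GG20b} C. Gaetz and Y. Gao, \emph{Separable elements in Weyl groups}, Adv. in Appl. Math. \textbf{113} (2020); arXiv:1905.09331.

\bibitem[GT21]{GT21} C. Gaetz and K. Tung, \emph{The Sperner property for $132$-avoiding intervals in the weak order}, Bull. Lond. Math. Soc. \textbf{53} (2021); arXiv:2006.16359.

\bibitem[HPSW20]{HPSW20} Z. Hamaker, O. Pechenik, D. E Speyer and A. Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. \textbf{3} (2020).

\bibitem[Lee17]{Lee17} S. J. Lee, \emph{Pieri rule for the affine flag variety}, Adv. Math. \textbf{304} (2017).

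\bibitem[Sta80]{Sta80} R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980).

\bibitem[Sta17]{Sta17} R. P. Stanley, \emph{Some Schubert shenanigans}, preprint, 2017.

\bibitem[Wei12]{Wei12} F. Wei, \emph{Product decompositions of the symmetric group induced by separable permutations}, European J. Combin. \textbf{33} (2012).

\bibitem[Zel83]{Zel83} A. V. Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983).

\end{thebibliography}

\end{document}
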